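\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{preview}[1]{\begin{trivlist}
\item[\hskip\labelsep{\bfseries Theorem #1.}]\itshape}{\end{trivlist}}
\numberwithin{equation}{section}

\newcommand{\bN}{\beta\mathbb N}
\newcommand{\hr}{\hookrightarrow}
\newcommand{\chr}{\stackrel{c}{\hookrightarrow}}

\begin{document}

\title[The cancellation law for $C(\beta\mathbb N\times K,X)$]
{A short proof of the cancellation law for the Banach spaces
$C(\beta\mathbb N\times K,X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Alspach and Galego says that, if the Banach space $X\ne\{0\}$
has no subspace isomorphic to $c_0$ and $K_1$, $K_2$ are infinite compact
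metric spaces, then $C(\bN\times K_1,X)$ and $C(\bN\times K_2,X)$ are
isomorphic exactly when $C(K_1)$ and $C(K_2)$ are. We give a short proof of
this theorem and of their description of the separable $C(K)$ spaces
complemented in $C(\bN\times[1,\omega^{\omega^\alpha}],X)$. The proof is a
transfinite induction in which the initial case and the inductive step both
follow in a few lines from one elementary inequality. It uses no vector
measures and no disjointification.
\end{abstract}

\maketitle

\section{Introduction}

For infinite compact metric spaces $K$, the isomorphism classes of the
spaces $C(K)$ have been known since the work of Bessaga and
Pe{\l}czy\'nski \cite{BP2} and Milutin \cite{M}. They are represented by
$C([0,1])$ and the spaces $C([1,\omega^{\omega^\alpha}])$,
$0\le\alpha<\omega_1$. Alspach and Galego \cite{AG} proved that these
classes remain distinct when $K$ is multiplied by $\bN$, the
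Stone--\v Cech compactification of the natural numbers, and the scalars are
replaced by a Banach space without copies of $c_0$. Their motivation was the
classification of certain spaces of compact operators on $\ell_1$. Our
purpose is to give a much shorter proof of their result.

All Banach spaces below are real. The space $C(K,X)$ of continuous
$X$-valued functions on $K$ carries the supremum norm, and $B_X$ is the
closed unit ball of $X$. As in \cite{AG}, an ordinal $\xi$ used as a
topological space stands for the interval $[1,\xi]$. The symbols $Y\sim X$,
$Y\hr X$ and $Y\chr X$ mean that $Y$ is isomorphic to $X$, to a subspace of
$X$, and to a complemented subspace of $X$, respectively.

Every separable Banach space embeds in $C(\bN)$, so the spaces
$C(\bN\times K,X)$ cannot be told apart by their separable subspaces. One
looks at complemented subspaces instead. These need not come from either
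factor: by the theorem of Cembranos \cite{C} and Freniche \cite{F},
$c_0\chr C(\bN,X)$ for every infinite dimensional $X$. The essential point
is that $C(\omega^\omega)$ and the larger separable $C(K)$ spaces do not
arise in this way. In Section \ref{sec:comp} we prove this in the following
form, where $L^{(\gamma)}$ is the $\gamma$th derived set of $L$; compare
\cite[Theorems 3.2 and 3.4]{AG}.\footnote{Results of \cite{AG} are numbered
as in the arXiv version.}

\begin{preview}{\ref{higher}}
Let $X$ be a Banach space, $0\le\alpha<\omega_1$, and $L$ a compact metric
space with $L^{(\omega^{\alpha+1})}\ne\emptyset$. Then
$$C(L)\chr C(\bN\times\omega^{\omega^\alpha},X)\Longrightarrow c_0\hr X.$$
\end{preview}

The cancellation law \cite[Theorem 3.7]{AG} is a quick consequence. We make
explicit the obviously necessary assumption $X\ne\{0\}$.

\begin{preview}{\ref{main}}
If $X\neq\{0\}$ is a Banach space without a copy of $c_0$, and $K_1$, $K_2$
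are infinite compact metric spaces, then
$$C(\bN\times K_1,X)\sim C(\bN\times K_2,X)\Longleftrightarrow
C(K_1)\sim C(K_2).$$
\end{preview}

Most of the work in \cite{AG} goes into the case $\alpha=0$ of Theorem
\ref{higher}. Functionals are represented there as $X^*$-valued measures.
One lemma disjointifies these measures, another produces copies of
$\ell_\infty$ by means of Rosenthal's lemma, and both are applied repeatedly
to construct a measure of too large a norm. We dispense with all of this.
Given an operator $T$ into $C(L)$, we choose a single function $z$ in the
unit ball which nearly maximizes $T$ at every point of a large subset of
$L$. Comparing $z$ with $(1-\|g(\cdot)\|)z\pm g$ then bounds $Tg$ in terms of
the \emph{scalar} function $\|g(\cdot)\|$ (Lemma \ref{key}). With this bound,
the case $\alpha=0$ is one application of Grothendieck's theorem on operators
defined on $\ell_\infty$, and the inductive step is the invertibility of an
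operator close to the identity.

Three ideas are retained from \cite{AG}. The first is to pass to a large set
on which the norms $\|T^*\delta_t\|$ are almost constant
\cite[Lemma 2.5]{AG}, a device that comes from earlier work of Alspach. The
second is to use the absence of $c_0$ to make a sequence $\|g_n(\cdot)\|$
weakly null. The third is to run the induction by truncating the ordinal
interval; a similar truncation occurs in the computation of the Szlenk index
of $C(\omega^{\omega^\alpha})$ by H\'ajek and Lancien \cite{HL}.
Perturbations of the form $(1-h)z+g$ are also a familiar tool in $C(K)$
spaces. Our contribution is Lemma \ref{key} and the way it is used.

We know of no previous proof of Theorem \ref{main} other than the original
one. Candido \cite{Ca} obtained related classification results, using
\cite[Theorem 3.5]{AG} as an ingredient. Rondo\v s and Somaglia \cite{RS}
proved the analogue of Theorem \ref{higher} without the factor $\bN$, even
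for uncomplemented copies of $C(L)$. That stronger statement is false when
$\bN$ is present.

Section \ref{sec:prelim} lists the classical results that we need; no result
of \cite{AG} is assumed. Section \ref{sec:comp} contains the proofs, and
Section \ref{sec:open} recalls a question which the method leaves untouched.

\section{Preliminaries}\label{sec:prelim}

Note that $Y\chr Z$ if and only if there are operators $J:Y\to Z$ and
$T:Z\to Y$ with $TJ=I_Y$. Also, $C(\bN\times K,X)$ is the injective tensor
product of $C(K)$ and $C(\bN,X)$, so its isomorphism class depends on $K$
only through that of $C(K)$. If $X\ne\{0\}$, then
$C(K)\chr C(\bN\times K,X)$.

Derived sets satisfy $(L^{(\gamma)})^{(\delta)}=L^{(\gamma+\delta)}$, and
they are local: if $s\in L^{(\gamma)}$ and $F$ is a closed neighborhood of
$s$ in $L$, then $s\in F^{(\gamma)}$. We have
$[1,\omega^\gamma]^{(\gamma)}=\{\omega^\gamma\}$, while every derived set of
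an uncountable compact metric space is non-empty.

From the classification of the separable $C(K)$ spaces we need only the
existence of the isomorphisms; see \cite{MS}, \cite{BP2}, \cite{M}, or the
survey \cite{R}. We write $C_0(\xi)=\{f\in C(\xi):f(\xi)=0\}$.

\begin{proposition}\label{class}
Let $K$ be an infinite compact metric space.
\begin{enumerate}
\item If $K$ is uncountable, then $C(K)\sim C([0,1])$.
\item If $K$ is countable, then $C(K)\sim C(\omega^{\omega^\alpha})$ for some
$\alpha<\omega_1$.
\item If $\alpha<\omega_1$ and
$\omega^{\omega^\alpha}\le\xi<\omega^{\omega^{\alpha+1}}$, then
$C(\xi)\sim C(\omega^{\omega^\alpha})\sim C_0(\omega^{\omega^\alpha})$.
\end{enumerate}
\end{proposition}

We also use three textbook theorems.

\begin{proposition}[Borsuk \cite{B}]\label{borsuk}
If $F$ is a non-empty closed subset of a compact metric space $L$, there is a
linear operator $E:C(F)\to C(L)$ of norm one with $(Ef)|_F=f$ for all
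$f\in C(F)$.
\end{proposition}

\begin{proposition}[Bessaga and Pe{\l}czy\'nski \cite{BP1}]\label{wuc}
If $X$ has no copy of $c_0$ and $(x_n)$ is a sequence in $X$ with
$\sum_n|x^*(x_n)|<\infty$ for all $x^*\in X^*$, then $\|x_n\|\to0$.
\end{proposition}

\begin{proposition}[Grothendieck \cite{G}]\label{groth}
Every operator from $C(\bN)$ into a separable Banach space takes weakly null
sequences to norm null sequences.
\end{proposition}

The last statement combines the Grothendieck property of $C(\bN)$, which
makes the operator weakly compact, with the Dunford--Pettis property; see
also \cite[Chapter VI]{DU}.

\section{Complemented $C(K)$ subspaces and the cancellation law}
\label{sec:comp}

Given a Banach space $X$ and $0\le\alpha<\omega_1$, put
$$Z=\{g\in C(\bN\times\omega^{\omega^\alpha},X):
g=0\text{ on }\bN\times\{\omega^{\omega^\alpha}\}\}.$$
This is the injective tensor product of $C_0(\omega^{\omega^\alpha})$ and
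$C(\bN,X)$, so $Z\sim C(\bN\times\omega^{\omega^\alpha},X)$ by Proposition
\ref{class}(3). For $1\le\xi<\omega^{\omega^\alpha}$ let $P_\xi$ be
multiplication by the indicator function of the clopen set
$S_\xi=\bN\times[1,\xi]$. It is a contractive projection of $Z$ onto an
isometric copy of $C(\bN\times\xi,X)$. By compactness of $\bN$,
$P_\xi g\to g$ in norm as $\xi\uparrow\omega^{\omega^\alpha}$. For $g\in Z$
we denote by $|g|$ the continuous scalar function $p\mapsto\|g(p)\|_X$.

\begin{lemma}\label{key}
Suppose that $L$ is a compact metric space,
$L^{(\omega^{\alpha+1})}\ne\emptyset$ and $C(L)\chr Z$. Then there are a
closed set $F\subset L$ with $F^{(\omega^\alpha)}\ne\emptyset$, operators
$J:C(F)\to Z$ and $T:Z\to C(F)$ with $\|J\|\le1$ and $TJ=I$, an ordinal
$\xi<\omega^{\omega^\alpha}$, and a function $z\in Z$ vanishing off $S_\xi$,
such that
\begin{equation}\label{dom}
\|Tg\|\le\|T(|g|z)\|+\tfrac12\qquad\text{for all }g\in B_Z.
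\end{equation}
\end{lemma}

\begin{proof}
Choose $J_0:C(L)\to Z$ and $T_0:Z\to C(L)$ with $T_0J_0=I$, scaled so that
$\|J_0\|\le1$. For $n<\omega$ let $L_n=L^{(\omega^\alpha\cdot n)}$, which is
non-empty, and let
$$m_n=\sup\{(T_0w)(t):w\in B_Z,\ t\in L_n\}.$$
Since $0\le m_n\le\|T_0\|$ for all $n$, there is an $n$ with
$m_{n+1}>m_n-\frac12$. Pick $z\in B_Z$ and $s\in L_{n+1}$ with
$(T_0z)(s)>m_n-\frac12$. Replacing $z$ by $P_\xi z$ for a large $\xi$, we may
assume that $z$ vanishes off $S_\xi$. The set
$$F=\{t\in L_n:(T_0z)(t)\ge m_n-\tfrac12\}$$
is a closed neighborhood of $s$ in $L_n$, and
$s\in L_{n+1}=(L_n)^{(\omega^\alpha)}$. Hence $s\in F^{(\omega^\alpha)}$.

If $g\in B_Z$, then both functions $w=(1-|g|)z\pm g$ lie in $B_Z$, because
$|w|\le(1-|g|)+|g|=1$. So on $F$ we have $T_0w\le m_n\le T_0z+\frac12$, that
is,
$$\pm T_0g\le T_0(|g|z)+\tfrac12\qquad\text{on }F.$$
It remains to put $Tg=(T_0g)|_F$ and $J=J_0E$, with $E$ as in Proposition
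\ref{borsuk}.
\end{proof}

We begin with $\alpha=0$. The following theorem applies in particular to
$L=[1,\omega^\omega]$.

\begin{theorem}\label{initial}
Let $X$ be a Banach space and $L$ a compact metric space with
$L^{(\omega)}\ne\emptyset$. Then
$$C(L)\chr C(\bN\times\omega,X)\Longrightarrow c_0\hr X.$$
\end{theorem}

\begin{proof}
Suppose that $C(L)\chr C(\bN\times\omega,X)$ but $X$ has no copy of $c_0$.
Take $F,J,T,\xi,z$ from Lemma \ref{key} with $\alpha=0$. Then $F$ is
infinite and $\xi$ is finite, so $S_\xi$ is homeomorphic to $\bN$.

Choose disjointly supported norm one functions $f_n\in C(F)$, and let
$g_n=Jf_n\in B_Z$. Every finite sum $\sum\pm f_n$ has norm one, so
$\sum_n|x^*(g_n(p))|\le\|x^*\|$ for $p\in S_\xi$ and $x^*\in X^*$. By
Proposition \ref{wuc}, the bounded sequence $(|g_n|)$ tends to $0$ pointwise
on $S_\xi$. By dominated convergence it is weakly null in $C(S_\xi)$. Now
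apply Proposition \ref{groth} to the operator
$$C(S_\xi)\to C(F),\qquad a\mapsto T(az),$$
where $az$ is extended by $0$ off $S_\xi$. We get $\|T(|g_n|z)\|\to0$. This
contradicts \eqref{dom}, since $\|Tg_n\|=\|f_n\|=1$.
\end{proof}

The same inequality carries us to all countable ordinals.

\begin{theorem}\label{higher}
Let $X$ be a Banach space, $0\le\alpha<\omega_1$, and $L$ a compact metric
space with $L^{(\omega^{\alpha+1})}\ne\emptyset$. Then
$$C(L)\chr C(\bN\times\omega^{\omega^\alpha},X)\Longrightarrow c_0\hr X.$$
\end{theorem}

\begin{proof}
We use induction on $\alpha$, for all $L$ at once. The case $\alpha=0$ is
Theorem \ref{initial}. Let $\alpha>0$, and take $F,J,T,\xi,z$ from Lemma
\ref{key}. Increasing $\xi$ if necessary, we have
$\omega^{\omega^\eta}\le\xi<\omega^{\omega^{\eta+1}}$ for some $\eta<\alpha$.

For $f\in B_{C(F)}$, the function $g=Jf-P_\xi Jf$ belongs to $B_Z$ and
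vanishes on $S_\xi$. Thus $|g|z=0$, and \eqref{dom} gives
$$\|f-TP_\xi Jf\|=\|Tg\|\le\tfrac12 .$$
So $TP_\xi J$ is invertible, and the identity of $C(F)$ factors through the
range of $P_\xi$. By Proposition \ref{class}(3),
$$C(F)\chr C(\bN\times\xi,X)\sim C(\bN\times\omega^{\omega^\eta},X).$$
Since $F^{(\omega^{\eta+1})}\supset F^{(\omega^\alpha)}\ne\emptyset$, the
inductive hypothesis yields $c_0\hr X$.
\end{proof}

Next we recover \cite[Theorem 3.5]{AG}.

\begin{theorem}\label{describe}
Let $X\ne\{0\}$ be a Banach space without a copy of $c_0$, and let
$0\le\alpha<\omega_1$. An infinite compact metric space $K$ satisfies
$C(K)\chr C(\bN\times\omega^{\omega^\alpha},X)$ if and only if
$C(K)\sim C(\omega^{\omega^\eta})$ for some $\eta\le\alpha$.
\end{theorem}

\begin{proof}
If $C(K)\chr C(\bN\times\omega^{\omega^\alpha},X)$, then
$K^{(\omega^{\alpha+1})}=\emptyset$ by Theorem \ref{higher}. So $K$ is
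countable, and $C(K)\sim C(\omega^{\omega^\eta})$ for some $\eta$. Theorem
\ref{higher} with $L=[1,\omega^{\omega^\eta}]$ shows that $\eta\le\alpha$.
Conversely, for $\eta\le\alpha$ we have
$C(\omega^{\omega^\eta})\chr C(\omega^{\omega^\alpha})\chr
C(\bN\times\omega^{\omega^\alpha},X)$.
\end{proof}

We arrive at the cancellation law.

\begin{theorem}\label{main}
If $X\neq\{0\}$ is a Banach space without a copy of $c_0$, and $K_1$, $K_2$
are infinite compact metric spaces, then
$$C(\bN\times K_1,X)\sim C(\bN\times K_2,X)\Longleftrightarrow
C(K_1)\sim C(K_2).$$
\end{theorem}

\begin{proof}
The implication from right to left was noted in Section \ref{sec:prelim}.
Assume the isomorphism on the left. If both $K_1$ and $K_2$ are uncountable,
Proposition \ref{class}(1) applies. Otherwise, by symmetry, we may assume
that $C(K_1)\sim C(\omega^{\omega^\alpha})$ for some $\alpha<\omega_1$. Then
$$C(K_2)\chr C(\bN\times K_2,X)\sim C(\bN\times\omega^{\omega^\alpha},X),$$
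so $C(K_2)\sim C(\omega^{\omega^\eta})$ for some $\eta\le\alpha$, by Theorem
\ref{describe}. In turn,
$$C(\omega^{\omega^\alpha})\chr C(\bN\times K_1,X)\sim
C(\bN\times\omega^{\omega^\eta},X),$$
and Theorem \ref{higher} rules out $\eta<\alpha$. Hence
$C(K_1)\sim C(K_2)$.
\end{proof}

\begin{remark}
Apart from compactness, the only property of $\bN$ that we used is that
Proposition \ref{groth} holds for finite disjoint unions of copies of it.
Thus the proofs apply unchanged to any non-empty compact Hausdorff space $S$
for which $C(S)$ is a Grothendieck space, an extension anticipated in
\cite[Section 2]{AG}. Taking $S$ to be a point gives the cancellation law for
the spaces $C(K,X)$, \cite[Corollary 3.8]{AG}.
\end{remark}

\section{An open question}\label{sec:open}

The absence of $c_0$ was used once, to make $(|g_n|)$ pointwise null in the
proof of Theorem \ref{initial}. It cannot be weakened to the absence of
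complemented copies of $c_0$. Indeed, Plebanek, Rondo\v s and Sobota
\cite{PRS} showed that $C(\bN,\ell_\infty)=C(\bN\times\bN)$ contains a
complemented copy of $C(L)$ for every compact metric space $L$. Consequently,
complemented separable $C(L)$ subspaces are of no help with the following
question, \cite[Problem 6.1]{AG}, to which we do not know the answer.

\begin{problem}
Does the equivalence in Theorem \ref{main} hold for $X=\ell_\infty$?
\end{problem}

\end{document}
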